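\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\TN}{\mathrm{TN}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\im}{Im}

\title[TN-matrices, sign changes and chain polynomials]{Totally nonnegative matrices, sign changes and zeros of chain polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and self-contained proof of the theorem of Br\"and\'en and Saud Maia Leite that the chain polynomials of a totally nonnegative lower unitriangular matrix have all their zeros in $[-1,0]$, and that consecutive ones interlace. The proof is an induction whose step compares the numbers of sign changes of two vectors. It needs no factorization of the matrix, no auxiliary polynomials and no results on interlacing sequences.

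The same comparison also yields their refinement of the theorem to the polynomials that resolve the matrix.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The polynomials that count chains in a poset are real-rooted for many natural classes of posets. Brenti and Welker \cite{BW} proved this for Boolean cell complexes with nonnegative $h$-vector, Athanasiadis \cite{Ath} proved the cubical analog, and Athanasiadis, Douvropoulos and Kalampogia-Evangelinou \cite{ADK} treated rank selections of Cohen--Macaulay simplicial posets. Br\"and\'en and Saud Maia Leite \cite{BL} derived these results from one theorem about matrices. To a lower triangular matrix $R=(r_{n,k})$ with ones on the diagonal they attach the \emph{chain polynomials}
\begin{equation}\label{rec}
p_0(t)=1, \qquad p_n(t)=t\sum_{k=0}^{n-1}r_{n,k}\,p_k(t), \quad n\geq 1.
\end{equation}
Their main theorem \cite[Theorem~3.7]{BL} says that if $R$ is totally nonnegative, then the zeros of $p_n$ lie in $[-1,0]$ and interlace those of $p_{n+1}$. It also led them to the solution of a problem of Forg\'acs and Tran \cite{FT}.

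The proof in \cite{BL} has three stages. Whitney's reduction theorem \cite{Whi} is used to realize $R$ by a weighted planar network. The network produces a triangular array of polynomials that \emph{resolve} $R$. The images of these polynomials under a linear operator are then shown to satisfy a recursion which is known to preserve interlacing sequences \cite[Corollary~7.8.7]{Bra}. Br\"and\'en and Vecchi \cite{BV} later adapted this method to Chow polynomials. There is also related work in spectral theory. By \cite[Proposition~3.5]{BL}, $t^{-n}p_n(t)$ is the minor of $R-(1+1/t)I$ in rows $1,\ldots,n$ and columns $0,\ldots,n-1$. For matrices with strictly positive minors, Delvaux and L\'opez \cite[Section~4.1]{DL} proved that the zeros of such minors interlace, in analogy with the eigenvalue theory of Gantmacher and Krein \cite{GK}. None of these results is used below.

We prove the theorem, stated here as Theorem~\ref{main}, directly from \eqref{rec}. The recursion says that
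$$
R\,(tp_0,\,tp_1,\,tp_2,\ldots)^T=(t,\,(1+t)p_1,\,(1+t)p_2,\ldots)^T .
$$
For $t$ in the upper half-plane, the entries of both vectors spiral around the origin. The two spirals start at the same point, and up to index $n$ they cross a suitably chosen line through the origin equally often. A totally nonnegative matrix cannot create an extra crossing, so we learn on which side of the line the next point lies. This gives
$$
\arg(1+t)\ \leq\ \arg\frac{p_{n+1}(t)}{p_n(t)}\ \leq\ \arg t,
$$
and the theorem is read off by letting $t$ approach the real axis.

The tools are classical. The variation diminishing property goes back to Schoenberg \cite{Sch30}, see also \cite{GK} and \cite[Chapter~3]{Pin}. Locating complex zeros by counting the sign changes of a sequence of sines is an old device, familiar from work on zero-free sectors such as \cite{Sch55}. Detecting interlacing from the argument of a quotient is the idea behind the Hermite--Biehler theorem. The contribution of this note is to apply these tools to the two spirals above. We prove the three small lemmas that we need, and assume only linear algebra and the open mapping theorem.

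In Section~\ref{sec-sign} we collect two facts on sign changes, and in Section~\ref{sec-chain} we prove the main theorem. In Section~\ref{sec-res}, which is not needed for the main theorem, we show that the same count gives the refinement \cite[Theorem~3.6]{BL}.

\section{Totally nonnegative matrices and sign changes}\label{sec-sign}
In this section we prove two standard lemmas. A real matrix with no negative minor is called \emph{totally nonnegative}, or $\TN$. For a real vector $u$, let $\var(u)$ be the number of sign changes in $u$ after its zero entries have been deleted. The first lemma is the variation diminishing property.

\begin{lemma}\label{vd}
If $A$ is a finite $\TN$-matrix and $u$ is a real vector, then $\var(Au)\leq\var(u)$.
\end{lemma}

\begin{proof}
Let $v=Au$ and $m=\var(u)+1$. Cut the index set of $u$ into consecutive intervals $J_1,\ldots,J_m$ on each of which $u$ does not change sign. Let $B$ be the matrix whose $j$th column is $\sum_{k\in J_j}|u_k|A_k$, where $A_k$ is the $k$th column of $A$. Then $B$ is $\TN$ by multilinearity of the determinant, and $v$ is a signed sum of the columns of $B$.

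Suppose $\var(v)\geq m$, and choose $n_0<\cdots<n_m$ so that $v_{n_0},\ldots,v_{n_m}$ are nonzero and alternate in sign. Since $B$ has $m$ columns, there is a least $d\leq m$ for which the rows $n_0,\ldots,n_d$ of $B$ are linearly dependent. These rows form a matrix of rank $d$, so they contain a $(d+1)\times d$ submatrix $C$ of rank $d$, and $v'=(v_{n_0},\ldots,v_{n_d})^T$ lies in the column space of $C$. Hence
$$
0=\det(v'\mid C)=\sum_{j=0}^d(-1)^jv_{n_j}\det C_j,
$$
where $C_j$ is $C$ with row $n_j$ deleted, and the empty determinant is $1$. But the numbers $(-1)^jv_{n_j}$ are all positive or all negative, while the minors $\det C_j$ are nonnegative and not all zero. This is a contradiction.
\end{proof}

\begin{lemma}\label{sines}
Let $n\geq1$, and suppose $0<\varphi_k-\varphi_{k-1}<\pi$ for $1\leq k\leq n$. Then
$$
\var(\sin\varphi_0,\ldots,\sin\varphi_n)=|\pi\ZZ\cap(\varphi_0,\varphi_n)|.
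$$
\end{lemma}

\begin{proof}
Let $c$ be the right hand side. Exactly $c+1$ consecutive intervals $(j\pi,(j+1)\pi)$ meet $[\varphi_0,\varphi_n]$. Each of them contains some $\varphi_k$, since the steps are shorter than $\pi$, and the sine has sign $(-1)^j$ on $(j\pi,(j+1)\pi)$.
\end{proof}

\section{Interlacing zeros of chain polynomials}\label{sec-chain}
In this section we prove the main theorem. Let $f$ and $g$ be real-rooted polynomials with positive leading coefficients, and with zeros $a_1\geq a_2\geq\cdots$ and $b_1\geq b_2\geq\cdots$, respectively. We write $f\prec g$, and say that the zeros of $f$ \emph{interlace} those of $g$, if $\deg g-\deg f\in\{0,1\}$ and $b_1\geq a_1\geq b_2\geq a_2\geq\cdots$. Let $Z_f(s)$ be the number of zeros of $f$ in $(s,\infty)$, counted with multiplicity. Then $f\prec g$ is equivalent to
$$
0\leq Z_g(s)-Z_f(s)\leq 1\quad\mbox{ for all but finitely many } s\in\RR .
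$$
As in \cite{BL}, the zero polynomial is regarded as satisfying every assertion on the location and interlacing of zeros.

Let $\HH$ be the open upper half-plane, on which $\arg$ takes values in $(0,\pi)$. For $t\in\HH$ we have $\arg(1+t)<\arg t$, and we define the closed sector
$$
K_t=\{0\}\cup\{w\in\HH:\ \arg(1+t)\leq\arg w\leq\arg t\}.
$$

\begin{lemma}\label{sector}
Let $f$ and $g$ be nonzero polynomials with nonnegative coefficients, and suppose that all zeros of $f$ lie in $[-1,0]$. If $g(t)/f(t)\in K_t$ for all $t\in\HH$, then all zeros of $g$ lie in $[-1,0]$, and $f\prec g$.
\end{lemma}

\begin{proof}
The function $g/f$ is holomorphic on $\HH$, is not identically zero, and has nonnegative imaginary part. By the open mapping theorem it has no zero in $\HH$, so $g$ is real-rooted. With $a_j$ and $b_j$ as above,
$$
\arg\frac{g(t)}{f(t)}=\sum_j\arg(t-b_j)-\sum_j\arg(t-a_j),\qquad t\in\HH,
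$$
because the two sides are continuous, agree modulo $2\pi$, and tend to $0$ as $t\to1$. Hence, for each real $s$ with $f(s)g(s)\neq0$,
\begin{equation}\label{limit}
\arg\frac{g(t)}{f(t)}\longrightarrow\pi\big(Z_g(s)-Z_f(s)\big)\quad\mbox{ as } t\to s \mbox{ in }\HH.
\end{equation}
The left hand side lies between $\arg(1+t)$ and $\arg t$. Therefore $Z_g(s)-Z_f(s)$ is $1$ if $s<-1$, is $0$ or $1$ if $-1<s<0$, and is $0$ if $s>0$. Thus $f\prec g$. Moreover $Z_g$, like $Z_f$, has no jump outside $[-1,0]$.
\end{proof}

\begin{theorem}[{\cite[Theorem~3.7]{BL}}]\label{main}
Let $N\in\NN\cup\{\infty\}$, and let $R=(r_{n,k})_{n,k=0}^N$ be a lower triangular $\TN$-matrix with ones on the diagonal. Then every chain polynomial $p_n$ of $R$ has all its zeros in $[-1,0]$, and $p_n\prec p_{n+1}$ whenever $0\leq n<N$.
\end{theorem}

\begin{proof}
The chain polynomials have nonnegative coefficients. Suppose that one of them is identically zero, and let $p_d$ be the first. Then $r_{d,k}=0$ for $k<d$, by \eqref{rec}. For $k<d<n$, the minor of $R$ in rows $d,n$ and columns $k,d$ equals $-r_{n,k}$, so $r_{n,k}=0$ as well. Hence $p_n\equiv0$ for all $n\geq d$. By truncating $R$ we may therefore assume that no $p_n$ is identically zero.

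We prove by induction on $n$ that
\begin{equation}\label{claim}
p_{n+1}(t)/p_n(t)\in K_t\quad\mbox{ for all } t\in\HH .
\end{equation}
The theorem follows from this by successive applications of Lemma~\ref{sector}. For $n=0$ the quotient is $r_{1,0}\,t\in K_t$. Let $n\geq1$, and assume \eqref{claim} for all smaller indices. Then $p_0,\ldots,p_n$ have no zeros in $\HH$, by Lemma~\ref{sector}.

Fix $t\in\HH$, write $p_k$ for $p_k(t)$, and put $\alpha=\arg(1+t)$ and $\beta=\arg t$. Let $A$ be the submatrix of $R$ in rows $0,\ldots,n+1$ and columns $0,\ldots,n$. By \eqref{rec},
\begin{equation}\label{key}
A\,(tp_0,\,tp_1,\ldots,tp_n)^T=(t,\,(1+t)p_1,\ldots,(1+t)p_n,\ p_{n+1})^T .
\end{equation}
For $\gamma\in\RR$, multiply both vectors by $e^{-\ii\gamma}/p_n$ and take imaginary parts. This gives real vectors $u=(u_0,\ldots,u_n)^T$ and $v=(v_0,\ldots,v_{n+1})^T$ with $Au=v$.

Let $\theta_k=\sum_{j=1}^k\arg(p_j/p_{j-1})$, so that $\theta_1=\beta$. The entries with indices $0,\ldots,n$ of the two vectors in \eqref{key} have arguments
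$$
\beta,\ \beta+\theta_1,\ \ldots,\ \beta+\theta_n\qquad\mbox{ and }\qquad\beta,\ \alpha+\theta_1,\ \ldots,\ \alpha+\theta_n,
$$
respectively. By the induction hypothesis, both sequences increase by steps in $[\alpha,\beta]\subset(0,\pi)$. Subtract $\theta_n+\gamma$ from all terms. The resulting sequences start at the same point and end at $\beta-\gamma$ and $\alpha-\gamma$, and their sines have the same signs as $u_0,\ldots,u_n$ and $v_0,\ldots,v_n$. Hence Lemma~\ref{sines} gives
\begin{equation}\label{count}
\var(u)-\var(v_0,\ldots,v_n)=\big|\pi\ZZ\cap[\alpha-\gamma,\beta-\gamma)\big|.
\end{equation}

Now let $\beta-\pi<\gamma<\alpha$. Then the right hand side of \eqref{count} is zero, and $v_n=|1+t|\sin(\alpha-\gamma)>0$. If $v_{n+1}$ were negative we would have $\var(v)=\var(u)+1$, contrary to Lemma~\ref{vd}. Thus $w=p_{n+1}/p_n$ satisfies $\im(e^{-\ii\gamma}w)=v_{n+1}\geq0$. Letting $\gamma$ tend to $\alpha$ and to $\beta-\pi$, we obtain
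$$
\im(e^{-\ii\alpha}w)\geq0\geq\im(e^{-\ii\beta}w),
$$
which says that $w\in K_t$.
\end{proof}

\section{Interlacing sequences and resolvable matrices}\label{sec-res}
In this section we append several rows to the matrix in \eqref{key}, instead of one, and recover \cite[Theorem~3.6]{BL}. Let $R$ be as in Theorem~\ref{main}. Following \cite{BL}, put $R_n(t)=\sum_{k=0}^nr_{n,k}t^k$, and let $\EE$ be the linear map that sends $t^n$ to $p_n(t)$. We call a list of polynomials $\TN$ if the matrix whose rows are their coefficient vectors, in order of increasing powers of $t$, is $\TN$.

\begin{theorem}\label{rows}
Let $0\leq n\leq N$, and let $g_1,\ldots,g_m$ be polynomials of degree at most $n$ for which the list $R_0,\ldots,R_n,g_1,\ldots,g_m$ is $\TN$. Then each $\EE(g_j)$ has all its zeros in $[-1,0]$, and $\EE(g_j)\prec\EE(g_\ell)$ for $j<\ell$.
\end{theorem}

\begin{proof}
The case $n=0$ is trivial. Suppose that one of $p_1,\ldots,p_n$ is identically zero, and let $p_d$ be the first. The $2\times2$ minors used in the proof of Theorem~\ref{main} show that $t^d$ divides each $g_j$, so $\EE(g_j)\equiv0$. Hence we may assume that $p_1,\ldots,p_n$ are nonzero polynomials and, after discarding some of the $g_j$, that the $f_j=t\,\EE(g_j)$ are nonzero as well.

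Keep the notation of the proof of Theorem~\ref{main}, but let $A$ be the coefficient matrix of the given list, and put $w_j=f_j(t)/p_n(t)$. Then \eqref{key} holds with the last entry $p_{n+1}$ replaced by $f_1,\ldots,f_m$. Thus $v_{n+j}=\im(e^{-\ii\gamma}w_j)$, and \eqref{count} is unchanged. As before, $v_{n+j}\geq0$ whenever $\beta-\pi<\gamma<\alpha$, so $w_j\in K_t$. By Lemma~\ref{sector} the zeros of $f_j$ lie in $[-1,0]$, and in particular $w_j\neq0$.

Let $j<\ell$, and suppose $\arg w_\ell<\gamma<\arg w_j$ for some $\gamma$. Then $\alpha<\gamma<\beta$, so the right hand side of \eqref{count} is $1$. Moreover $v_n<0$, $v_{n+j}>0$ and $v_{n+\ell}<0$. Hence
$$
\var(v)\geq\var(v_0,\ldots,v_n)+2=\var(u)+1,
$$
contrary to Lemma~\ref{vd}. Therefore $0\leq\arg w_\ell-\arg w_j<\pi$ for all $t\in\HH$. By \eqref{limit}, $0\leq Z_{f_\ell}(s)-Z_{f_j}(s)\leq1$ for all but finitely many $s$. Removing the common factor $t$ does not change this difference, so $\EE(g_j)\prec\EE(g_\ell)$.
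\end{proof}

The polynomials $R_{n,k}$, $0\leq k\leq n\leq N$, that resolve $R$ in the sense of \cite[Definition~2.2]{BL} satisfy, by definition,
\begin{equation}\label{resolve}
R_{n,0}=R_n,\qquad R_{n,n}=t^n,\qquad R_{n+1,k}=R_{n+1,k+1}+\lambda_{n,k}R_{n,k},
\end{equation}
where $\lambda_{n,k}\geq0$ for $0\leq k\leq n<N$.

\begin{corollary}[{\cite[Theorem~3.6]{BL}}]
Suppose that the polynomials $R_{n,k}$ satisfy \eqref{resolve}. Then each $\EE(R_{n,k})$ has nonnegative coefficients and all its zeros in $[-1,0]$, and $\EE(R_{n,k})\prec\EE(R_{n,\ell})$ for $0\leq k<\ell\leq n$.
\end{corollary}

\begin{proof}
By \eqref{resolve}, $R_{n,k}$ has degree $n$ and nonnegative coefficients. By Theorem~\ref{rows} it suffices to prove that the list $R_0,\ldots,R_n,R_{n,0},\ldots,R_{n,n}$ is $\TN$. This is clear for $n=0$. Given the list for $n$, append $t^{n+1}=R_{n+1,n+1}$. Next, for $k=n,n-1,\ldots,0$ in turn, multiply the term $R_{n,k}$ by $\lambda_{n,k}$ and add the term that follows it, which turns it into $R_{n+1,k}$. Finally, write the term $R_{n+1,0}=R_{n+1}$ twice. The result is the list for $n+1$. After each of these operations, every minor is a nonnegative linear combination of minors of the preceding matrix (the empty minor included), so the new list is $\TN$.
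\end{proof}

\end{document}
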